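# A direct proof of the Chen–Zhang Hölder estimate for nonlocal diffusion with drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhang proved an intrinsic Hölder estimate for parabolic equations with a drift and a measurable jump kernel of regularly varying order $\alpha$. For $0\le\alpha<2$ we derive it by evaluating the equation at the maximum of one explicit function of two points, and then comparing with a cutoff function. The proof uses no stochastic process, growth lemma, iteration over scales or flow of the drift. It also removes the hypothesis that the martingale problem is well posed. The endpoint $\alpha=2$ is part of the original statement but is not covered by the original argument. We prove it separately.

## 1. Statement and background

Write $\delta f(x,z)=f(x+z)+f(x-z)-2f(x)$ and
$$
L_tf(x)=\int_{\mathbb R^d}\delta f(x,z)\,\kappa_t(x,z)\,dz,\qquad L^b_t=L_t+b_t\cdot\nabla .
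$$
The kernel $\kappa\ge0$ is measurable, even in $z$, and satisfies
$$
\int(1\wedge|z|^2)\,\kappa_t(x,z)\,dz\le C_1,\qquad
\frac{c_1}{|z|^d\phi(|z|)}\le\kappa_t(x,z)\le\frac{c_1^{-1}}{|z|^d\phi(|z|)}\quad(0<|z|<2). \tag{1}
$$
Here $\phi$ is positive, measurable and regularly varying at $0$ with index $\alpha\in[0,2]$. Put
$$
H(r)=\int_r^2\frac{ds}{s\phi(s)},\qquad \Phi=1/H .
$$
As in [CZ], assume $\Phi(0):=\Phi(0+)=0$. A *solution* is a bounded function $u\in C^{1,2}((0,1]\times\mathbb R^d)$ with $\partial_tu=L^b_tu$.

**Theorem 1.** *Assume one of the following.*

*(i) $\liminf_{r\to0}r/\Phi(r)=0$, and $\Phi(r)/\Phi(s)\le C_2\,r/s$ for $0<s\le r\le1$. The drift satisfies $\|b\|_*:=\sup|b_t(x)|/(1+|x|)<\infty$ and*
$$|b_t(x)-b_t(y)|\le C_b\,|x-y|/\Phi(|x-y|)\qquad(0<|x-y|\le1).$$

*(ii) $\liminf_{r\to0}r/\Phi(r)>0$, and $b$ is bounded and measurable.*

*Then there is $\beta\in(0,1)$ such that every solution satisfies*
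$$
|u(t_0,x_0)-u(t,x)|\le16\,\|u\|_\infty\,t_0^{-\beta}\Big(t_0-t+\Phi\big(|x-x_0|+\lambda(t_0-t)\big)\Big)^{\beta} \tag{2}
$$
*whenever $0<t\le t_0\le1$ and $|x-x_0|+\lambda(t_0-t)\le\Phi^{-1}(t_0)$. In case (ii), $\lambda=0$. In case (i), $\lambda$ is any upper bound for $|b|$ on $[0,1]\times B_1(x_0)$, for example $(2+|x_0|)\|b\|_*$.*

The exponent $\beta$, and the constants $c,C>0$ below, depend only on $d,\phi,c_1,C_1$ and the bounds in (i) or (ii).

This is [CZ, Theorem 1.1] without its hypothesis on the martingale problem. In [CZ], $\lambda$ is written as a function of $\|b\|_*$, but it is chosen after $x_0$ has been fixed. Section 6 shows that the dependence on $x_0$ is necessary when $b$ is unbounded.

### Previous proofs

Hölder estimates for measurable kernels go back to Bass and Levin [BL], who used probability, and to Silvestre [S1], who used the maximum principle. Silvestre [S2] treated fractional diffusion with drift. Kassmann and Mimica [KM] introduced the scale $\Phi$ and gave both kinds of proof for elliptic equations without drift. Chen and Zhang [CZ] combined these settings. Related parabolic results include [CD, SS, KSS].

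These proofs share a scheme. One first proves a growth lemma or hitting estimate, which turns information in measure into a pointwise bound. One then iterates it over shrinking balls or cylinders, while controlling the tails from all earlier scales. Kernels of order zero require a specially weighted measure [KM, CZ]. Supercritical drifts require a change of variables along the flow [S2, CZ].

Doubling of variables [IL] and its probabilistic counterpart, coupling, avoid this scheme. The nonlocal versions in [BCI, LuW, LiW], however, work under continuity assumptions on the $x$-dependence of the kernel.

### What is new

We show that doubling of variables needs no such continuity when the exponent is small. Take two points at distance $r$ and a test function comparable to $\Phi^\gamma$.

- Jumps from the two points to a common target gain at least $c\,\Phi(r)^{\gamma-1}$, with $c$ independent of $\gamma$.
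- Each operator, applied separately to the test function, costs at most $C\gamma\,\Phi(r)^{\gamma-1}$. So do the drift and the time derivative.

For small $\gamma$ the gain exceeds the cost, and the two kernels are never subtracted from each other. Using common jumps is the idea of the classical basic coupling, and small powers are used to control tails in [S1]. Here the two ideas give the estimate in one step, for cases (i) and (ii) together.

Sections 2–4 are the whole proof for $\alpha<2$. They use only calculus and textbook facts about regular variation.

This is also the range covered by the argument in [CZ]. Its exit time estimate (Lemma 3.5 of the arXiv version) uses $r^{-2}\int_0^r s\,ds/\phi(s)\le C/\phi(r)$, which by (7) below fails whenever $\alpha=2$. At that index the equation becomes a second order equation at small scales. Section 5 reduces this case to the classical Krylov–Safonov Liouville theorem, and the appendix includes a short proof of that theorem. Neither is needed for $\alpha<2$.

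## 2. The scale function and two integrals

We use a smooth substitute $\Psi$ for $\Phi$:
$$
h(r)=1+\int_0^2\frac{s^2}{r^2+s^2}\,\frac{ds}{s\phi(s)}\quad(r>0),\qquad \Psi=1/h,\qquad\Psi(0)=0 .
$$
The integral is finite by (1). Inspecting the integrand shows that
$$
r^2h(r)\text{ is increasing},\qquad r|h'|+r^2|h''|\le Ch,\qquad \Psi\le2\Phi\ \text{ on }[0,2), \tag{3}
$$
and that $\Psi$ is an increasing bijection from $[0,\infty)$ to $[0,1)$. In particular, $\Psi(ar)\le a^2\Psi(r)$ for $a\ge1$.

For all $r,\sigma>0$,
$$
\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)\kappa_t(x,z)\,dz\le Ch(r),\qquad
\int_{\{\Psi(|z|)>\sigma\}}\kappa_t(x,z)\,dz\le\frac C\sigma . \tag{4}
$$
The first bound follows from (1). The second follows from the first with $r=\Psi^{-1}(\sigma)$, and is trivial for $\sigma\ge1$.

In case (ii), $rh(r)\ge c$ on $(0,1]$. Hence in both cases
$$
|b_t(x)-b_t(y)|\le C\,r\,h(r)\qquad\text{for }r=|x-y|\in(0,1]. \tag{5}
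$$

Fix a smooth $\chi:\mathbb R^d\to[0,1]$ with $\chi=0$ on $B_{1/2}$ and $\chi=1$ outside $B_1$. By (4), the function $\chi_{\rho,x_0}=\chi((\cdot-x_0)/\rho)$ satisfies
$$
|L^b_t\chi_{\rho,x_0}|\le Ch(\rho)+C\rho^{-1}\sup_{B_\rho(x_0)}|b_t| . \tag{6}
$$

Let $m(r)=\int_0^r s\,ds/\phi(s)$. We use the uniform convergence theorem and Karamata's theorem [BGT, Theorems 1.5.2 and 1.5.11]. They say that, as $r\to0$, $\phi(ar)/\phi(r)\to a^\alpha$ locally uniformly in $a>0$, and
$$
\frac{\Phi(r)}{\phi(r)}\to\alpha,\qquad \frac{r^2}{\phi(r)\,m(r)}\to2-\alpha . \tag{7}
$$
Splitting the integral defining $h$ at $s=r$ also gives
$$
h(r)\le1+m(r)/r^2+H(r)\qquad(0<r<2). \tag{8}
$$

**Lemma 2 (cost).** *Let $0<\gamma\le\frac12$ and $\omega(\xi)=\Psi(|\xi|)^\gamma$. For $r=|\xi|>0$ and all $t,x$,*
$$
|\nabla\omega(\xi)|\le C\gamma\,\frac{\omega(\xi)}r,\qquad
\int\delta\omega(\xi,z)\,\kappa_t(x,z)\,dz\le C\gamma\,\omega(\xi)\,h(r),
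$$
*with $C$ independent of $\gamma$.*

*Proof.* By (3), $|\zeta||\nabla\omega(\zeta)|+|\zeta|^2|D^2\omega(\zeta)|\le C\gamma\,\omega(\zeta)$ for $\zeta\ne0$. This gives the first bound. It also gives $\delta\omega(\xi,z)\le C\gamma\,\omega(\xi)|z|^2/r^2$ for $|z|\le r/2$, so (4) controls that part of the integral.

If $|z|>r/2$, then $|\xi\pm z|\le3|z|$. Hence $\delta\omega(\xi,z)\le2\omega(\xi)(G(z)^\gamma-1)$, where $G(z)=9\Psi(|z|)h(r)$. By the layer cake formula and (4),
$$
\int(G^\gamma-1)_+\,\kappa_t(x,z)\,dz\le\int_1^\infty\gamma\sigma^{\gamma-1}\,\frac{Ch(r)}\sigma\,d\sigma\le2C\gamma\,h(r).\qquad∎
$$

**Lemma 3 (gain).** *Let $\alpha<2$. There is $r_0\in(0,1]$ such that, for $0<r=|x-y|\le r_0$,*
$$
\int_{|w-x|\ge2r}\min\{\kappa_t(x,w-x),\,\kappa_t(y,w-y)\}\,dw\ge c\,h(r).
$$

*Proof.* On the domain of integration, $\frac12\le|w-y|/|w-x|\le\frac32$. By (1) and uniform convergence, there is $r_1\in(0,1)$ such that both kernels are at least $c|w-x|^{-d}/\phi(|w-x|)$ when $2r\le|w-x|\le r_1$. So the integral is at least $c(H(2r)-H(r_1))$.

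Since $H(0+)=\infty$ and $\alpha<2$, (7) and (8) give $h\le CH$ near $0$. Thus, for small $r$,
$$H(2r)-H(r_1)\ge\tfrac12H(2r)\ge c\,h(2r)\ge \tfrac c4\,h(r).\qquad∎$$

## 3. The estimate in space

**Proposition 4.** *There are $\gamma\in(0,\frac12]$ and $K\ge1$ such that every solution with $0\le u\le1$ satisfies*
$$
|u(t,x)-u(t,y)|\le\big(K\,\Psi(|x-y|)/t\big)^\gamma\qquad(0<t\le1,\ x,y\in\mathbb R^d).
$$

It suffices to treat solutions on $[0,T]\times\mathbb R^d$, $T\le1$, that are $C^{1,2}$ up to $t=0$. The general case follows by considering $u(\cdot+\varepsilon,\cdot)$ and letting $\varepsilon\to0$.

*Proof for $\alpha<2$.* Let $K\ge h(r_0)$, $R\ge1$ and $g=\chi_{R,0}$. Since $b$ grows at most linearly, (6) gives $|L^b_tg|\le C$. In this proof, $c$ and $C$ do not depend on $\gamma$, $K$ or $R$. Set
$$
W(t,\xi)=\big(K\Psi(|\xi|)/t\big)^\gamma,\qquad
F(t,x,y)=u(t,x)-u(t,y)-W(t,x-y)-g(x).
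$$
We show that $F\le0$ if $\gamma$ is small and $K$ is large. Letting $R\to\infty$ then proves the proposition.

Suppose $\sup F>0$. Wherever $F>0$, we have $|x|<R$ and $W<1$, so $\Psi(|x-y|)<t/K\le\Psi(r_0)$. The set $\{F>0\}$ is therefore bounded. On this set, as $t\to0$, we have $|x-y|\to0$ and hence $F\to0$. So $F$ attains its maximum at a point $(t,x,y)$ with $t>0$, and clearly $x\ne y$.

Put $\xi=x-y$, $r=|\xi|\le r_0$ and $W_0=W(t,\xi)<1$. Then
$$
h(r)\ge\frac Kt\ge\frac1t,\qquad W_0\,h(r)\ge W_0^{1/\gamma}h(r)=\frac Kt\ge K. \tag{9}
$$
Consider the bounded nonnegative functions
$$
P(w)=F(t,x,y)-F(t,w,y),\qquad Q(w)=F(t,x,y)-F(t,x,w).
$$
They are $C^2$ near $x$ and $y$ respectively, and vanish at those points together with their gradients. We estimate $I=L^b_tP(x)+L^b_tQ(y)$ in two ways.

*Lower bound.* In the sum $P+Q$, the value $u(t,w)$ cancels:
$$
P(w)+Q(w)=F(t,x,y)+g(w)+W(t,w-y)+W(t,x-w)-W_0 .
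$$
If $|w-x|\ge2r$, then $|w-y|\ge r$, so $P(w)+Q(w)\ge W_0$. Since $\kappa$ is even, Lemma 3 gives
$$
I=2\int P(w)\,\kappa_t(x,w-x)\,dw+2\int Q(w)\,\kappa_t(y,w-y)\,dw\ \ge\ c\,W_0h(r).
$$

*Upper bound.* By the equation,
$$
\begin{aligned}
I={}&\partial_tu(t,y)-\partial_tu(t,x)+\int\delta W(t,\cdot)(\xi,z)\,\big(\kappa_t(x,z)+\kappa_t(y,z)\big)\,dz\\
&+(b_t(x)-b_t(y))\cdot\nabla W(t,\xi)+L^b_tg(x).
\end{aligned}
$$
At the maximum $\partial_tF\ge0$. Together with (9), this gives
$$\partial_tu(t,y)-\partial_tu(t,x)\le\gamma W_0/t\le\gamma W_0h(r).$$
By Lemma 2 and (5), the integral and the drift term are each at most $C\gamma W_0h(r)$.

Combining the two bounds,
$$
c\,W_0h(r)\le C\gamma\,W_0h(r)+C .
$$
Choose $\gamma\le c/(2C)$. Then $W_0h(r)\le2C/c$, which contradicts (9) once $K>2C/c$. ∎

## 4. Proof of Theorem 1

This section uses only Proposition 4 and Section 2, and is valid for every $\alpha\in[0,2]$. Replacing $u$ by $(u+\|u\|_\infty)/(2\|u\|_\infty)$, we may assume $0\le u\le1$. Put
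$$
s=|x-x_0|+\lambda(t_0-t),\qquad X=\frac{t_0-t+\Phi(s)}{t_0}.
$$
We must show that $|u(t_0,x_0)-u(t,x)|\le8X^\beta$. The case $X=0$ is trivial.

Suppose first that $0<X\le\min\{\frac14,\Psi(1)^2\}$, and define $\rho\in(0,1]$ by $\Psi(\rho)=t_0\sqrt X$. Then $t\ge t_0/2$. Also $s\le\rho$, because $\Psi(s)\le2\Phi(s)\le2t_0X\le\Psi(\rho)$.

Let $\psi=\chi_{\rho,x_0}$. By (6), $|L^b\psi|\le A:=C(h(\rho)+\lambda/\rho)$. In case (ii) this uses $1/\rho\le Ch(\rho)$. We have $(t_0-t)h(\rho)\le\sqrt X$, and in case (i)
$$
\frac{\lambda(t_0-t)}\rho\le\frac s\rho\le C_2\frac{\Phi(s)}{\Phi(\rho)}\le2C_2\sqrt X .
$$
So $A(t_0-t)\le C\sqrt X$ in both cases.

Let $M=\sup_{B_\rho(x_0)}u(t,\cdot)$. On $[t,t_0]\times\mathbb R^d$, consider
$$
V(\tau,z)=u(\tau,z)-M-\psi(z)-2A(\tau-t).
$$
It is nonpositive when $\tau=t$ or $|z-x_0|\ge\rho$. It has no positive maximum, since $(\partial_\tau-L^b_\tau)V\le-A<0$. Hence $V(t_0,x_0)\le0$. Since $|x-x_0|\le\rho$, Proposition 4 gives
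$$
u(t_0,x_0)-u(t,x)\le\big(K\Psi(2\rho)/t\big)^\gamma+C\sqrt X\le(8K\sqrt X)^\gamma+C\sqrt X .
$$
Applying this also to $1-u$, we obtain
$$|u(t_0,x_0)-u(t,x)|\le CX^{\gamma/2}.$$

The left side is at most $1$, so after enlarging $C$ this holds for all $X$. For the same reason, the left side is at most $(CX^{\gamma/2})^\theta$ for every $\theta\in(0,1]$. Choose $\theta$ with $C^\theta\le8$ and set $\beta=\theta\gamma/2$. ∎

The proof for $0\le\alpha<2$ is now complete.

## 5. The endpoint $\alpha=2$

It remains to prove Proposition 4 for $\alpha=2$. We use a blow-up argument in the style of Simon [Sim]; see [Ser] for its use in nonlocal parabolic equations.

For $\Lambda\ge1$, let $\mathcal A_\Lambda$ be the set of symmetric matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$. Let $\mathcal S_\Lambda$ be the class of continuous functions $v$ on $(-\infty,0]\times\mathbb R^d$ with the following property. Whenever $f$ is smooth and $v-f$ has a local maximum at a point with $t<0$, there is $A\in\mathcal A_\Lambda$ with $\partial_tf\le\operatorname{tr}(AD^2f)$ at that point. At local minima the same holds with $\ge$. These are the viscosity solutions of the Pucci inequalities.

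**Lemma 5 (Krylov–Safonov [KS]; see [IS]).** *There is $\gamma_0=\gamma_0(d,\Lambda)>0$ such that every $v\in\mathcal S_\Lambda$ with $|v(t,x)|\le C(1+|t|+|x|^2)^\gamma$ for some $\gamma<\gamma_0$ is constant.*

A proof is given in the appendix.

*Proof of Proposition 4 for $\alpha=2$.*

**Step 1: asymptotics.** By (7), $\Phi\sim2\phi$, so $\Phi(r)/r\to0$. Thus we are in case (ii), and $b$ is bounded.

Again by (7), $r^2H(r)=o(m(r))$. For $0<\eta<1$ we have $0\le m(r)-m(\eta r)\le r^2H(\eta r)$, so $m$ is slowly varying. Combining (8) with $h(r)\ge m(\eta r)/((1+\eta^2)r^2)$ gives $h(r)\sim m(r)/r^2$. Hence, for each fixed $\eta>0$, as $r\to0$,
$$
\frac{\Psi(\eta r)}{\Psi(r)}\to\eta^2,\qquad
\frac{\Psi(r)\,m(\eta r)}{r^2}\to1,\qquad
\Psi(r)H(\eta r)\to0,\qquad
\frac{\Psi(r)}r\to0 . \tag{10}
$$
Choose $\Lambda=\Lambda(d,c_1)$ so that both numbers $c_1^{\pm1}|\partial B_1|/d$ lie in $(\Lambda^{-1},\Lambda)$. Fix $0<\gamma<\min\{\gamma_0,\frac12\}$.

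**Step 2: blow-up.** For distinct points $p=(t,x)\in(0,T]\times B_1$ and $q=(s,y)\in[0,t]\times\mathbb R^d$, put
$$
\ell(p)=t(1-|x|)^2,\qquad D(p,q)=\max\{t-s,\Psi(|x-y|)\},
$$
and define
$$
N(u)=\sup_{p,q}\frac{\ell(p)^\gamma\,|u(p)-u(q)|}{D(p,q)^\gamma}.
$$
This is finite, since $u$ is bounded and locally Lipschitz and $\Psi(r)\ge\Psi(1)\min\{r^2,1\}$. The hypotheses of case (ii) are translation invariant. So it suffices to bound $N(u)$ uniformly, and then take $x=0$ and $s=t$.

Suppose instead that $N(u_n)\to\infty$, where $0\le u_n\le1$ solve equations with the same structural constants. Choose $p_n=(t_n,x_n)$ and $q_n$ at which the quotient is at least $N(u_n)/2$. Then $D_n=D(p_n,q_n)$ satisfies $D_n/\ell(p_n)\to0$. With $r_n=\Psi^{-1}(D_n)$, it follows that $D_n/t_n\to0$ and $r_n/(1-|x_n|)\to0$. Define
$$
v_n(t,x)=\frac{u_n(t_n+D_nt,\;x_n+r_nx)-u_n(p_n)}{|u_n(q_n)-u_n(p_n)|},\qquad \Psi_n(r)=\frac{\Psi(r_nr)}{\Psi(r_n)} .
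$$
Uniformly for $(t,x)$ in a compact subset of $(-\infty,0]\times\mathbb R^d$, we have $\ell(t_n+D_nt,x_n+r_nx)/\ell(p_n)\to1$. So for such $(t,x)$ and large $n$,
$$
|v_n(t,x)-v_n(s,y)|\le3\max\{t-s,\Psi_n(|x-y|)\}^\gamma\qquad(-t_n/D_n\le s\le t,\ y\in\mathbb R^d). \tag{11}
$$
By (10) and monotonicity, $\Psi_n(r)\to r^2$ locally uniformly. By Arzelà–Ascoli, a subsequence of $v_n$ converges locally uniformly to a function $v$ with $|v(t,x)|\le3\max\{|t|,|x|^2\}^\gamma$. The rescaled points $q_n$ lie in $[-1,0]\times\overline B_1$, so $|v|=1$ somewhere. Since $v(0,0)=0$, $v$ is not constant.

**Step 3: the limit equation.** We show that $v\in\mathcal S_\Lambda$, which contradicts Lemma 5.

The equation for $v_n$ has drift $O(D_n/r_n)=o(1)$ and kernel $\kappa^n(z)=D_nr_n^d\,\kappa(r_nz)$, where we suppress the base point. Fix $\eta>0$. By (1) and (10), for large $n$ and uniformly in the base point,
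$$
A_n:=\int_{|z|\le\eta}z\otimes z\,\kappa^n\,dz\in\mathcal A_\Lambda,\qquad
\int_{|z|>\eta}\kappa^n\,dz\le\varepsilon_n\to0 .
$$
By (4), the set $\{\Psi_n(|z|)>\sigma\}$ has $\kappa^n$-measure at most $C/\sigma$. Hence
$$
\int_{|z|>\eta}\Psi_n(|z|)^\gamma\,\kappa^n\,dz\le\int_0^\infty\gamma\sigma^{\gamma-1}\min\{\varepsilon_n,C/\sigma\}\,d\sigma\to0. \tag{12}
$$

Let $v-f$ have a local maximum at a point $p$ with negative time coordinate. We may assume the maximum is strict. Then $v_n-f$ attains its maximum over a fixed neighbourhood of $p$ at points tending to $p$. At those points the first derivatives of $v_n$ and $f$ agree, and $\delta v_n\le\delta f$ for $|z|\le\eta$ if $\eta$ is small. Using (11) and (12) for $|z|>\eta$, the equation gives
$$
\partial_tf\le\operatorname{tr}(A_nD^2f)+O(\eta)+o(1).
$$
Let $n\to\infty$ and then $\eta\to0$, using the compactness of $\mathcal A_\Lambda$. This gives the required inequality at $p$. Minima are treated in the same way. ∎

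Together with Section 4, this proves Theorem 1 for all $\alpha\in[0,2]$.

## 6. The dependence of $\lambda$ on $x_0$

Take $d=1$, $L=-(-\Delta)^{1/4}$ and $b(x)=x$, so that (i) holds. Let $f\ge0$ be a nonzero smooth bump function, and let $v(t,\cdot)=\exp\big(2(e^{t/2}-1)L\big)f$. For every $R$, the function $u_R(t,x)=v(t,e^tx-R)$ is a solution bounded by $\|f\|_\infty$.

At $x_0=R/e$ we have $u_R(1,x_0)=v(1,0)>0$. For each fixed $t<1$, however, $u_R(t,x_0)\to0$ as $R\to\infty$. Taking $t$ close to $1$ shows that (2) cannot hold with both $\beta$ and $\lambda$ independent of $x_0$.

For bounded $b$ the issue does not arise, and one can take $\lambda=\|b\|_\infty$. In fact Section 4 then works for any fixed $\lambda>0$, with $C$ and $\beta$ depending also on $\|b\|_\infty/\lambda$.

## Appendix: proof of Lemma 5

We use sliding paraboloids and Tso's parabolic Jacobian [T]. Mooney [M] showed that covering lemmas can be avoided in the elliptic theory, and Sen [Sen] did so in the parabolic theory. The argument below is in that spirit.

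Here constants depend only on $d$ and $\Lambda$. Let $Q_R=[-R^2,0]\times\overline B_R$. It suffices to find $R\ge4$ and $\theta>0$ with
$$\operatorname{osc}_{Q_1}v\le(1-\theta)\operatorname{osc}_{Q_R}v\qquad\text{for all }v\in\mathcal S_\Lambda .$$
Rescaling and iterating then proves the lemma whenever $(1-\theta)R^{2\gamma}<1$. So assume $0\le v\le1$ on $Q_R$.

**Step 1: most points are contact points.** Let $S=[-3,-2]\times\overline B_1$ and $U=[-4,-1]\times\overline B_3$. For $(t,x)\in S$, let $\Theta_v(t,x)\in[1,\infty]$ be the infimum of those $a\ge1$ for which some $e\in\mathbb R^d$ satisfies
$$
v(s,y)\ge v(t,x)+e\cdot(y-x)-a\big(t-s+\tfrac12|y-x|^2\big)\qquad\text{for }(s,y)\in U,\ s\le t. \tag{13}
$$
Taking $s=t$ and $|y-x|=1$ shows that $|e|\le2a$. Hence the set $\{\Theta_v\le a\}$ is closed. It also contains $\limsup_j\{\Theta_{v_j}\le a\}$ whenever $0\le v_j\le1$ and $v_j\to v$ uniformly on $U$.

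We claim that, for some $\varepsilon>0$,
$$
\mu(a):=|\{\Theta_v>a\}|\le Ca^{-\varepsilon}\qquad(a\ge1). \tag{14}
$$
Only the condition at local minima is used, and inf-convolution in $(t,x)$ preserves that condition. So we may assume $v$ is semiconcave near $U$. By Alexandrov's theorem, $v$ is then twice differentiable almost everywhere. At such points $\partial_tv\ge\operatorname{tr}(AD^2v)$ for some $A\in\mathcal A_\Lambda$. Also $\partial_tv\le\Theta_v$ and $D^2v\ge-\Theta_vI$, by (13). Therefore
$$
|\partial_tv|+|D^2v|\le C\Theta_v\quad\text{a.e. in }S. \tag{15}
$$

Let $w$ be a mollification of $v$. For $(s,y)\in S$, consider the paraboloid $(t,x)\mapsto a(t-s-\frac12|x-y|^2)$. As $t$ increases, it first meets $w$ in $U$ at a point with $0\le t-s\le1/a$ and $|x-y|^2\le2/a$. Except for a set of $(s,y)$ of measure at most $Ca^{-1/2}$, this point lies in $S$, and hence in $\{\Theta_w\le a\}$. The contact point determines $(s,y)$ by
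$$
s=t-\frac wa-\frac{|\nabla w|^2}{2a^2},\qquad y=x+\frac{\nabla w}a .
$$
The Jacobian of this map is $J_w=(1-\partial_tw/a)\det(I+D^2w/a)$, which is nonnegative on $\{\Theta_w\le a\}$. The area formula gives
$$
|S|-Ca^{-1/2}\le\int_{\{\Theta_w\le a\}}J_w .
$$
As $w\to v$, these integrands stay bounded by semiconcavity, and $J_w\to J_v$ almost everywhere. The reverse Fatou lemma and (15) yield
$$
|S|-Ca^{-1/2}\le\int_{\{\Theta_v\le a\}}\big(1+C\,\Theta_v/a\big).
$$

Put $G(a)=\int_S\min\{\Theta_v,a\}$, so that $G'=\mu$ almost everywhere. The last inequality says $a\mu\le C(G-a\mu+\sqrt a)$. Taking $C\ge2$, we get
$$
aG'\le\nu\,(G+\sqrt a),\qquad \nu=\frac C{C+1}\in(\tfrac12,1).
$$
Thus $(a^{-\nu}G)'\le a^{-\nu-1/2}$, which is integrable on $[1,\infty)$. Since $G(1)=|S|$, we conclude that $\mu(a)\le G(a)/a\le Ca^{\nu-1}$. This proves (14).

**Step 2: a barrier.** Fix $a$ so that the right side of (14) is less than $|S|/2$. Then some $(t_1,x_1)\in S$ has both $\Theta_v\le a$ and $\Theta_{1-v}\le a$. Replacing $v$ by $1-v$ if necessary, assume $v(t_1,x_1)\ge\frac12$. By (13), $v(t_1,\cdot)\ge\frac14$ on $B_\rho(x_1)$, where $\rho=1/(12a)$.

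Let $k=3d\Lambda^2$ and $\Gamma(\tau,z)=\tau^{-k}e^{-\Lambda|z|^2/\tau}$. For every $A\in\mathcal A_\Lambda$,
$$
\frac{\partial_\tau\Gamma}\Gamma=\frac{\Lambda|z|^2}{\tau^2}-\frac k\tau<\frac{4\Lambda|z|^2}{\tau^2}-\frac{2d\Lambda^2}\tau\le\frac{\operatorname{tr}(AD^2\Gamma)}\Gamma .
$$
Let $2\eta$ be the minimum of $\Gamma$ on $[1,4]\times\overline B_2$. Choose $\tau_0\in(0,1]$ so small that $\Gamma(\tau_0,z)\le\eta$ for $|z|\ge\rho$. Choose $R\ge4$ so large that $\Gamma(\tau,z)\le\eta$ for all $\tau>0$ and $|z|\ge R-1$. Then
$$
f(t,x)=\tfrac14\tau_0^k\big(\Gamma(t-t_1+\tau_0,\,x-x_1)-\eta\big)
$$
lies below $v$ on the bottom and side of $[t_1,0]\times\overline B_R$.

If $v<f$ somewhere in this cylinder, then for small $\sigma>0$ the function $v-f+\sigma/|t|$ has a negative interior minimum. By the strict inequality above, this contradicts $v\in\mathcal S_\Lambda$. Hence $v\ge f\ge\frac14\tau_0^k\eta=:\theta$ on $Q_1$. ∎
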